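\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\cker}{\mathbf{ker}}
\DeclareMathOperator{\dist}{dist}

\title{Coarse Groups and Coarsified Set-Groups:\\ an Embedding Theorem and an Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every coarse group is isomorphic to a coarse subgroup of a genuine group with an equi bi-invariant coarse structure. The ambient group can be taken in any variety whose laws hold in the coarse group up to bounded error. This strengthens a theorem of Leitner and Vigolo, whose ambient group carries only a fragmentary coarse structure.

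We then show that passing to a coarse subgroup cannot be avoided. The coarse kernel of a homomorphism from a finitely normally generated acylindrically hyperbolic group to a Banach space is isomorphic to a coarsification of a group if and only if the image is discrete. For homomorphisms $F_2\to\RR$ this was conjectured by Leitner and Vigolo. We also answer their questions on Brooks quasimorphisms, coarsely abelian groups and epimorphisms.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\noindent\textbf{Coarse groups.}
Leitner and Vigolo \cite{LV} introduced coarse groups: coarse spaces with a controlled multiplication for which the group axioms hold with uniformly bounded error. We adopt their terminology. Ordinary groups are called \emph{set-groups}, and a set-group whose operations are controlled for a given coarse structure is a \emph{coarsified set-group}. A set-group with a bi-invariant metric is the basic example.

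How much more general are coarse groups than coarsified set-groups? The final theorem of \cite{LV} bounds the difference from above: each coarse group is a coarse subgroup of a set-group with a \emph{fragmentary} coarse structure, that is, one which need not contain the diagonal \cite[Theorem 13.5.1]{LV}. That ambient object need not be a coarse space, and \cite[Question 13.5.5]{LV} asks whether a coarsified set-group can replace it.

In the other direction, \cite[Question 11.0.1]{LV} asks whether there is any difference at all, up to isomorphism. The candidate proposed there is the coarse kernel of a homomorphism $F_2\to\RR$ with dense image, where $F_2$ has its bi-invariant word metric \cite[Conjecture 11.2.1]{LV}.

\medskip
\noindent\textbf{Related work.}
Minasyan, Sisto and Vigolo \cite{MSV} recorded in 2025 that Question 11.0.1 was still open, and we know of no later solution to either question. Sch\"afer and Vigolo \cite{SV} answered two other questions from \cite{LV}, about coarsifications of $\ZZ$. Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{K1,K2} computed coarse kernels arising from stable mixed commutator length. The kernels in their main theorems are isomorphic to $\ZZ^n$, and so are coarsified set-groups.

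\subsection{List of Findings}

\noindent\textbf{Embeddings.}
The first question has a positive answer, in a form that respects group laws and metrizability.

\begin{thm*}[Theorem~\ref{thm:embed}]
Every coarse group $\bm G$ is isomorphic to a coarse subgroup of a coarsified set-group. The latter can be chosen in a variety $\CV$ if and only if $\bm G$ coarsely satisfies the laws of $\CV$. If $\bm G$ is metrizable, the ambient coarse structure can be chosen to come from a bi-invariant metric.
\end{thm*}

The same method shows that epimorphisms of coarse groups are coarsely surjective (Theorem~\ref{thm:epi}), which answers \cite[Question A.3.3]{LV}.

\medskip
\noindent\textbf{Coarse kernels of homomorphisms.}
The embedding theorem is sharp, in that ``coarse subgroup of'' cannot be deleted from it. Finitely normally generated set-groups are always given their bi-invariant word metric.

\begin{thm*}[Theorem~\ref{thm:acyl}]
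Let $G$ be a finitely normally generated acylindrically hyperbolic set-group and $\phi$ a homomorphism from $G$ to a Banach space. Then $\cker(\bm\phi)$ is isomorphic to a coarsified set-group if and only if $\phi(G)$ is discrete.
\end{thm*}

For free groups, which is the case of the conjecture, we give an elementary proof (Corollary~\ref{cor:conj}). The general case uses a theorem of Andr\'e and Fruchter \cite{AF}.

\medskip
\noindent\textbf{Coarse kernels of quasimorphisms.}
In free groups the obstruction applies to every finite linear combination of Brooks quasimorphisms whose homogenization has non-discrete image (Theorem~\ref{thm:neg}). On the other hand, the coarse kernel of a single Brooks quasimorphism \emph{is} isomorphic to a coarsified set-group (Corollary~\ref{cor:brooks}). This answers \cite[Question 11.3.3]{LV}. The conjecture does not extend to all homogeneous quasimorphisms (Example~\ref{ex:dense}). For some linear combinations with discrete image we do not know the answer (Question~\ref{qu:turn}).

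\medskip
\noindent\textbf{Coarsely abelian groups.}
The answer to \cite[Question 11.3.4]{LV} is negative.

\begin{thm*}[Theorem~\ref{thm:abelian}]
The free abelian group of countably infinite rank, with its $\ell^1$-metric, has a coarse subgroup that is not isomorphic to any coarsified set-group.
\end{thm*}

\subsection{On the Proofs}

For the embedding, we take the free group on the points of $\bm G$ and declare the entries of the multiplication table to be bounded. The closest earlier construction is the free coarse group of Protasov and Protasova \cite{PP}, which starts from a coarse space with no multiplication. The work lies in showing that the table does not collapse $\bm G$.

For the obstruction, we start as in \cite[Section 11.2]{LV}, where a strategy credited to Heuer is outlined: one studies almost multiplicative sequences of ``powers'' of an element. That strategy needs a description of almost commuting words, which we avoid. We write the relations among the first $N$ powers as a system of equations. For a generic element, we transport the solution to a wreath product by the marker technique behind Merzlyakov's theorem \cite{Me}. An averaging argument there forces divisibility by $N$, and this rules out a non-discrete image.

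\section{Preliminaries}\label{sec:prelim}

Bold symbols denote coarse spaces and coarse maps, and plain symbols denote representatives. Let $\bm G=(G,\CE)$ be a coarse group with multiplication $*$ and unit $e$. Functions $f,f'\colon I\to G$ are \emph{close} if $\{(f(i),f'(i))\mid i\in I\}\in\CE$. For any set $I$, the closeness classes of functions $I\to G$ form a set-group $\Gamma_I(\bm G)$ under pointwise multiplication \cite[Lemma 4.1.3]{LV}. Coarse homomorphisms induce homomorphisms of these set-groups, injective in the case of coarse embeddings. A coarse homomorphism that is a coarse embedding is an isomorphism onto a coarse subgroup.

If $H$ is a set-group with a bi-invariant metric $d$, the \emph{defect} of a function $f$ from a set-group to $H$ is $\sup_{x,y}d(f(xy),f(x)f(y))$. If $G$ is normally generated by a finite set $S$, we assume $1\in S=S^{-1}$, and $d(g,h)$ is the least number of conjugates of elements of $S$ with product $g^{-1}h$. In a free group of finite rank, $S$ consists of the letters and $1$. The free group on symbols $\hat x$, $x\in X$, is written $F_X$.

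Let $\bm\phi$ be a coarse homomorphism to a normed space, and put $K_R=\{g\mid |\phi(g)|\le R\}$. The set $K_R$ represents the \emph{coarse kernel} $\cker(\bm\phi)$ if every $K_{R'}$ lies in a bounded neighborhood of it. In that case it is a coarse subgroup \cite[Section 7.1]{LV}. The following is a version of \cite[Section 7.4]{LV}.

\begin{lem}\label{lem:kernel}
Let $G$ be finitely normally generated, $V$ a finite-dimensional normed space, and $\phi\colon G\to V$ a function of finite defect $\delta$. Then $K_R$ represents $\cker(\bm\phi)$ for every $R\ge 1+\delta$.
\end{lem}
\begin{proof}
The function $\phi$ is bounded on the conjugates of $S$, so it is controlled. Since $\phi(K_{R'})$ is totally bounded, there is a finite set $Y\subseteq G$ such that each $g\in K_{R'}$ has $|\phi(g)-\phi(y)|\le1$ for some $y\in Y$. Then $gy^{-1}\in K_{1+\delta}$ and $d(g,gy^{-1})=d(1,y)$.
\end{proof}

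The next criterion is \cite[Proposition 11.1.1]{LV}. We have used that the multiplication of a coarse subgroup is close to the ambient one, and that a bounded change to a function keeps its defect finite.

\begin{prop}\label{prop:crit}
Let $K$ represent a coarse subgroup $\bm K$ of a set-group with a bi-invariant metric. Then $\bm K$ is isomorphic to a coarsified set-group if and only if there is a function $\Psi\colon F_K\to K$ of finite defect with $\sup_{k\in K}d(\Psi(\hat k),k)<\infty$. One can then arrange that $\Psi(\hat k)=k$.
\end{prop}

Taking $f(n)=\Psi(\hat u^{\,n})$ gives the property that our counterexamples violate.

\begin{cor}\label{cor:powers}
If $\bm K$ is isomorphic to a coarsified set-group, then there is an integer $D$ such that for every $u\in K$ some function $f\colon\ZZ\to K$ of defect at most $D$ has $f(1)=u$.
\end{cor}

We bound defects by the usual tripod argument; compare \cite[Proposition 5.3]{HS} and \cite[Lemma 12.4.1]{LV}.

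\begin{lem}\label{lem:tripod}
Let $H$ have a bi-invariant metric and let $f\colon F_X\to H$ satisfy $f(w^{-1})=f(w)^{-1}$. Suppose that $d(f(pq),f(p)f(q))\le C$ whenever the concatenation $pq$ is reduced. Then $f$ has defect at most $3C$. If $X$ is finite, $f$ is Lipschitz.
\end{lem}
\begin{proof}
Given $g$ and $h$, write $g=pw$, $h=w^{-1}q$ and $gh=pq$ with all three concatenations reduced. Then $f(g)f(h)$ is within $2C$ of $f(p)f(q)$, which is within $C$ of $f(gh)$. For a letter $s$, it follows that $f(gysy^{-1})$ is within $9C+d(1,f(s))$ of $f(g)$.
\end{proof}

\section{Embedding Coarse Groups into Coarsified Set-Groups}\label{sec:embed}

Throughout this section $\bm G=(G,\CE)$ is an arbitrary coarse group, possibly disconnected.

\begin{de}
We say that $\bm G$ \emph{coarsely satisfies} the laws of a variety $\CV$ of set-groups if, for each law $w$ in $n$ variables, the word map $w\colon G^n\to G$ is close to the constant $e$. Equivalently, $\Gamma_I(\bm G)\in\CV$ for every set $I$.
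\end{de}

For the variety of all groups this is no restriction. For the variety of abelian groups it says that $\bm G$ is coarsely abelian.

We use the following construction twice. Let $U$ be a set-group with subsets $\CR_E$, $E\in\CE$, that increase with $E$. Let $B(E,n)$ be the set of products of at most $n$ conjugates of elements of $\CR_E^{\pm1}$. Declare a relation on $U$ to be controlled if there is one set $B(E,n)$ that contains $xy^{-1}$ for all of its pairs $(x,y)$. The sets $B(E,n)$ are symmetric and conjugation invariant, and
\[
B(E,n)B(E',n')\subseteq B(E\cup E',n+n').
\]
So we obtain an equi bi-invariant coarse structure, and $\bm U$ is a coarsified set-group.

\begin{thm}\label{thm:embed}
A coarse group $\bm G$ is isomorphic to a coarse subgroup of a coarsified set-group in $\CV$ if and only if it coarsely satisfies the laws of $\CV$. The ambient set-group can then be taken to be free in $\CV$. If $\bm G$ is metrizable (resp.\ coarsely geodesic), the ambient coarse structure can moreover be taken to come from a bi-invariant metric (resp.\ a bi-invariant word metric).
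\end{thm}
\begin{proof}
If $\bm G$ is a coarse subgroup of a coarsification of $H\in\CV$, then $\Gamma_I(\bm G)$ is a subgroup of a quotient of $H^I$. Hence it lies in $\CV$.

Conversely, let $U$ be the free group of $\CV$ on the symbols $\hat g$, $g\in G$. Apply the construction to the sets of relators
\begin{equation}\label{eq:relators}
\CR_E=\{\hat a\,\hat b\,(\widehat{a*b})^{-1}\mid a,b\in G\}\ \cup\ \{\hat a\,\hat b^{-1}\mid (a,b)\in E\}.
\end{equation}
The function $g\mapsto\hat g$ is controlled because of the second kind of relator, and it is a coarse homomorphism because of the first. To see that it is a coarse embedding, fix $E$ and $n$. We must prove that
\[
I=\{(g,h)\in G\times G\mid \hat g\hat h^{-1}\in B(E,n)\}
\]
belongs to $\CE$.

For each $i=(g,h)\in I$, choose at most $n$ relators in $\CR_E$ whose normal closure contains $\hat g\hat h^{-1}$. Form a list $y_1(i),y_2(i),\dots$ of elements of $G$ as follows. It starts with $g,h$. It continues with the triple $a,b,a*b$ for each chosen relator of the first kind, and with the pair $a,b$ for each chosen relator of the second kind. The \emph{type} of $i$ records the sequence of kinds of relators, and which entries of the list are equal to one another. A list has at most $3n+2$ entries, so there are finitely many types. It therefore suffices to show that the set $J\subseteq I$ of pairs of one given type belongs to $\CE$.

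Each entry of the list is a function $y_j\colon J\to G$, with a class $[y_j]\in\Gamma_J(\bm G)$. Fix $i_0\in J$. Since $\Gamma_J(\bm G)\in\CV$, there is a homomorphism
\[
\pi\colon U\to\Gamma_J(\bm G),\qquad \widehat{y_j(i_0)}\mapsto[y_j],
\]
that sends all other generators to the identity. This assignment is consistent, because $y_j(i_0)=y_k(i_0)$ implies $y_j=y_k$ on all of $J$.

The homomorphism $\pi$ kills each relator chosen for $i_0$. Indeed, a relator of the first kind occupies positions with $y_j*y_{j+1}=y_{j+2}$ on all of $J$. One of the second kind occupies positions with $(y_j(i),y_{j+1}(i))\in E$ for all $i\in J$. Hence $\pi$ kills the normal closure of these relators, and $[y_1]=[y_2]$. This says exactly that $J\in\CE$.

Suppose finally that $\bm G$ is connected. The identities
\[
\hat e=\bigl(\hat e\,\hat e\,(\widehat{e*e})^{-1}\bigr)\bigl(\widehat{e*e}\;\hat e^{-1}\bigr),\qquad \hat g=(\hat g\hat e^{-1})\hat e
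\]
show that every generator lies in some $B(E,n)$, so $\bm U$ is connected. If $\bm G$ is metrizable, then $\CE$ has a cofinal sequence, and hence so does the coarse structure of $\bm U$. The latter then comes from a bi-invariant metric by \cite[Lemma 8.2.1]{LV}. If $\CE$ is generated by one symmetric relation $E$ containing the diagonal, then $\CR_{E^{\circ k}}\subseteq B(E,k)$ for $k\ge 1$. So the coarse structure of $\bm U$ is that of the word metric defined by the conjugates of $\CR_E^{\pm1}$.
\end{proof}

Leitner and Vigolo point out that the usual proof that epimorphisms of set-groups are surjective needs an amalgamated product, for which they have no coarse analogue. The argument by types lets us form the amalgam at the level of the set-groups $\Gamma_J$.

\begin{thm}\label{thm:epi}
Every epimorphism $\bm q\colon\bm H\to\bm G$ in the category of coarse groups is coarsely surjective.
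\end{thm}
\begin{proof}
Let $U$ be free on two families of symbols $\hat g$ and $\check g$, $g\in G$. Let $\CR_E$ consist of the relators \eqref{eq:relators} in each family, together with $\hat a\check a^{-1}$ for $a\in q(H)$. The coarse homomorphisms $g\mapsto\hat g$ and $g\mapsto\check g$ become close after composing with $q$, so they are close. Thus one set $B(E,n)$ contains $\hat g\check g^{-1}$ for all $g\in G$.

Choose relators, lists and types for each $g\in G$ as before. There are now five kinds of relator, the new kind contributes the single entry $a$, and the list starts with $y_1(g)=g$. Let $J\subseteq G$ be the set of elements of one type, and fix $g_0\in J$. Let $\Delta\le\Gamma_J(\bm G)$ be the image of $\Gamma_J(\bm H)$. It consists of the classes of the functions $J\to q(H)$. Define
\[
\pi\colon U\to\Gamma_J(\bm G)*_\Delta\Gamma_J(\bm G)
\]
by sending the two symbols attached to $y_j(g_0)$ to the two copies of $[y_j]$, and all other symbols to the identity. Again $\pi$ kills the relators chosen for $g_0$, so the two copies of $[y_1]$ are equal.

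The factors of an amalgam intersect in $\Delta$. Hence the inclusion $y_1\colon J\to G$ is close to a function with values in $q(H)$. As there are finitely many types, $q(H)$ is coarsely dense.
\end{proof}

\section{A Divisibility Obstruction}\label{sec:div}

The aim of this section is to extract an arithmetic constraint from the functions in Corollary~\ref{cor:powers}. Let $G$ be normally generated by a finite set $S$. Let $\alpha\colon G\to A=\ZZ^m$ be a homomorphism, give $A$ the $\ell^1$-norm, and put $L=\max_{s\in S}|\alpha(s)|_1$.

For positive integers $N$ and $D$, an \emph{$(N,D)$-system} is a system of equations
\begin{align}
x_{i+1}&=x_ix_1\prod_{j=1}^{D}y_{ij}s_{ij}y_{ij}^{-1} &&(1\le i<N),\label{eq:sys1}\\
x_ix_N&=x_Nx_i\prod_{j=1}^{2D}y'_{ij}s'_{ij}(y'_{ij})^{-1} &&(1\le i\le N),\label{eq:sys2}
\end{align}
with unknowns $x_i,y_{ij},y'_{ij}$ and constants $s_{ij},s'_{ij}\in S$. There are finitely many $(N,D)$-systems. If $f\colon\ZZ\to G$ has defect at most $D$, then $x_i=f(i)$ extends to a solution of one of them. The \emph{drift} of a system is $\mu=\sum_{i,j}\alpha(s_{ij})\in A$. Every solution in $G$ satisfies
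\begin{equation}\label{eq:drift}
\alpha(x_N)=N\alpha(x_1)+\mu .
\end{equation}

For a set-group $Q$, let $A\wr Q=A[Q]\rtimes Q$, where $A[Q]$ is the group of finitely supported functions $Q\to A$ and $(f,q)(f',q')=(f+qf',qq')$. Write $\|f\|_1=\sum_{q}|f(q)|_1$. We map $G$ to $A\wr Q$ by $g\mapsto(\alpha(g)\delta_1,1)$, so that we can speak of solutions in $A\wr Q$.

\begin{de}
An $(N,D)$-system is \emph{formally solvable} if, for some $Q$, it has a solution in $A\wr Q$ in which $x_1$ projects to an element of infinite order in $Q$.
\end{de}

\begin{lem}\label{lem:div}
If an $(N,D)$-system with drift $\mu$ is formally solvable, then there is $b\in A$ with $|\mu-Nb|_1\le 2DL$ and $|b|_1\le2DL$.
\end{lem}
\begin{proof}
Let $z\in Q$ be the projection of $x_1$. A conjugate of a constant $s$ has the form $(\alpha(s)\delta_q,1)$. So \eqref{eq:sys1} gives $x_i=(f_i,z^i)$ for some $f_i\in A[Q]$, and \eqref{eq:sys2} gives
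\[
\|(f_i+z^if_N)-(f_N+z^Nf_i)\|_1\le2DL\qquad(1\le i\le N).
\]
Push these functions forward to the coset space $\langle z^N\rangle\backslash Q$ by summing over fibers. The group $\langle z\rangle$ acts on this space from the left, and every orbit has exactly $N$ points. The functions $f_i$ and $z^Nf_i$ have the same push-forward. Hence the push-forward $h$ of $f_N$ satisfies $\|z^ih-h\|_1\le2DL$ for $1\le i\le N$. Averaging over $i$, we get
\[
\sum_{O}\frac1N\sum_{p,p'\in O}|h(p)-h(p')|_1\le2DL,
\]
where $O$ ranges over the orbits. We can therefore pick a point $p_O$ in each orbit so that
\[
\sum_O\sum_{p\in O}|h(p)-h(p_O)|_1\le2DL.
\]
Let $a=\sum_Oh(p_O)\in A$, and let $\sigma\colon A\wr Q\to A$ be the homomorphism $\sigma(f,q)=\sum_pf(p)$. The last inequality gives $|\sigma(x_N)-Na|_1\le2DL$. By \eqref{eq:sys1} we have $\sigma(x_N)=N\sigma(x_1)+\mu$. So $b=a-\sigma(x_1)$ satisfies the first estimate. The second follows from the first and from $|\mu|_1\le(N-1)DL$.
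\end{proof}

\begin{cor}\label{cor:finite}
Fix $D$, $R$ and a homomorphism $\psi$ from $A$ to a normed space $V$. There are a finite set $T\subset V$ and a constant $C$, both independent of $N$, with the following property. If $\mu$ is the drift of a formally solvable $(N,D)$-system and $v\in V$ satisfies $|Nv+\psi(\mu)|\le R$, then $\dist(v,T)\le C/N$.
\end{cor}
\begin{proof}
Take $T=\{-\psi(b)\mid b\in A,\ |b|_1\le2DL\}$ and $C=R+2DL\|\psi\|$, where $\|\psi\|$ is the Lipschitz constant of $\psi$.
\end{proof}

\section{Coarse Kernels in Free Groups}\label{sec:free}

Let $F$ be a free group of finite rank at least $2$, and let $W_r$ be the set of reduced words of length $r$. For a non-empty reduced word $v$, let $C_v(g)$ be the number of possibly overlapping occurrences of $v$ in the reduced word $g$. The \emph{Brooks quasimorphism} \cite{Br} of $v$ is $\phi_v=C_v-C_{v^{-1}}$.

Let $V$ be a finite-dimensional normed space. A \emph{counting quasimorphism} is a function
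\[
\phi=\sum_{v\in W_r}\omega(v)\,C_v,\qquad\text{where }\omega\colon W_r\to V\text{ and }\omega(v^{-1})=-\omega(v).
\]
Homomorphisms are the case $r=1$. If $w$ has length at most $r$, then $\phi_w$ is close to the sum of the $\phi_v$ over the words $v\in W_r$ that begin with $w$. So every finite linear combination of Brooks quasimorphisms is close to a counting quasimorphism.

The homogenization $\bar\phi(g)=\lim\phi(g^n)/n$ is the same weighted count, taken over one period of $g_0^\infty$, where $g_0$ is the cyclic reduction of $g$. We write $\Lambda$ for the subgroup of $V$ generated by $\bar\phi(F)$.

\subsection{Markers}

For $\ell\ge2$, let $\kappa_\ell(g)$ be the number of words $v\in W_\ell$ with $\phi_v(g)\ne0$. We show that a system is formally solvable as soon as it has a solution with $\kappa_\ell(x_1)$ large.

For $v\in W_\ell$, define $\theta_v\colon F\to F*\langle t\rangle$ as follows. In the reduced word $g$, insert $t$ after the first letter of each occurrence of $v$, and insert $t^{-1}$ before the last letter of each occurrence of $v^{-1}$. Two insertions in the same gap cancel. Then $\theta_v$ fixes $1$ and the letters, $\theta_v(g^{-1})=\theta_v(g)^{-1}$, and the exponent sum of $t$ in $\theta_v(g)$ is $\phi_v(g)$.

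\begin{lem}\label{lem:marker}
Given $g,h\in F$, the equality $\theta_v(gh)=\theta_v(g)\theta_v(h)$ holds for all but at most $6\ell$ words $v\in W_\ell$. In particular, $\kappa_\ell(gh)\ge\kappa_\ell(g)-\kappa_\ell(h)-6\ell$.
\end{lem}
\begin{proof}
For a reduced concatenation $pq$ we have $\theta_v(pq)=\theta_v(p)\theta_v(q)$, unless $v$ or $v^{-1}$ is one of the at most $\ell-1$ subwords of length $\ell$ that meet both $p$ and $q$. Apply this to the three reduced concatenations $g=pw$, $h=w^{-1}q$ and $gh=pq$. The inequality follows by taking exponent sums of $t$.
\end{proof}

\begin{lem}\label{lem:formal}
Let $\alpha\colon F\to A$ be the abelianization, and put $M=N(9D+3)$. Suppose that an $(N,D)$-system has a solution in $F$ with $\kappa_\ell(x_1)>6M\ell$ for some $\ell\ge2$. Then it is formally solvable.
\end{lem}
\begin{proof}
Evaluating both sides of all the equations from left to right takes at most $M$ multiplications. By Lemma~\ref{lem:marker}, there is $v\in W_\ell$ such that $\phi_v(x_1)\ne0$ and $\theta_v$ respects all of these multiplications. Since $\theta_v$ also respects inverses and fixes the constants, it carries the solution to a solution in $F*\langle t\rangle$. Extend $F\to A\wr\langle t\rangle$ to $F*\langle t\rangle$ by $t\mapsto(0,t)$. In the resulting solution, $x_1$ projects to $t^{\phi_v(x_1)}$, which has infinite order.
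\end{proof}

\subsection{Non-discrete Image}

\begin{thm}\label{thm:neg}
Let $\phi\colon F\to V$ be a counting quasimorphism. If $\cker(\bm\phi)$ is isomorphic to a coarsified set-group, then $\Lambda$ is discrete.
\end{thm}
\begin{proof}
\emph{Step 1: factoring through a homomorphism.}
Let $F'$ be the free group whose letters are the elements of $W_r$, with the letter $v^{-1}$ inverse to the letter $v$. Let $\beta(g)\in F'$ be the sequence of consecutive subwords of $g$ of length $r$. This is one of the local maps of Hartnick and Schweitzer \cite[Section 5]{HS}.

The word $\beta(g)$ is reduced. Indeed, if two consecutive subwords were inverse to each other, the subword of length $r+1$ that they span would equal its own inverse. Moreover $\beta$ commutes with inversion and is injective on $W_{\ell+r-1}$. Occurrences of $v\in W_{\ell+r-1}$ in $g$ correspond to occurrences of $\beta(v)$ in $\beta(g)$. Hence
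\begin{equation}\label{eq:kappa}
\kappa_\ell(\beta(g))\ge\kappa_{\ell+r-1}(g).
\end{equation}
For a reduced concatenation $pq$, the word $\beta(pq)$ is $\beta(p)\beta(q)$ with at most $r-1$ letters inserted. By Lemma~\ref{lem:tripod}, $\beta$ has finite defect and is Lipschitz.

Let $\alpha\colon F'\to A$ be the abelianization, and define $\psi\colon A\to V$ by $\psi(\alpha(v))=\omega(v)$ for $v\in W_r$. Then $\phi=\psi\circ\Phi$, where $\Phi=\alpha\circ\beta$ has finite defect. The homogenization $\bar\Phi$ is close to $\Phi$. It takes values in $A$, because it counts subwords over one period, and $\bar\phi=\psi\circ\bar\Phi$.

\smallskip
\emph{Step 2: test elements.}
We claim that there are a finite set $T_0\subset V$ and a constant $C_0$ such that, for all $\lambda\in\Lambda$ and $\ell\ge2$, some $u\in F$ satisfies
\begin{equation}\label{eq:test}
\phi(u)\in\lambda+T_0,\qquad\kappa_\ell(u)\ge2^\ell-C_0\ell .
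\end{equation}
The group $\Lambda\le\psi(A)$ is finitely generated, so there are cyclically reduced words $t_1,\dots,t_k$ whose $\bar\phi$-values generate it. Let $g$ be the concatenation of all $2^\ell$ positive words of length $\ell$ in two fixed basis elements. Then $\kappa_\ell(g)\ge2^\ell$. Choose integers $n_j$ with $\bar\phi(g)+\sum n_j\bar\phi(t_j)=\lambda$, and set
\[
u=g\,t_1^{n_1}\cdots t_k^{n_k}.
\]
The vector $\Phi(u)-\bar\Phi(g)-\sum n_j\bar\Phi(t_j)$ lies in $A$, and its norm is bounded independently of $g$ and the $n_j$. So it ranges in a finite set, and applying $\psi$ gives $T_0$. A power of $t_j$ has at most as many distinct subwords of length $\ell$ as $t_j$ has letters. Thus $\kappa_\ell(t_j^{n_j})$ is bounded independently of $\ell$ and $n_j$, and Lemma~\ref{lem:marker} gives the second half of \eqref{eq:test}.

\smallskip
\emph{Step 3: conclusion.}
Choose $R\ge1+\max_{\tau\in T_0}|\tau|$ large enough that $K_R$ represents the coarse kernel. By Corollary~\ref{cor:powers} and Step 1, there is an integer $D$ such that each $u\in K_R$ equals $f(1)$ for some $f\colon\ZZ\to K_R$ for which $\beta\circ f$ has defect at most $D$. Let $T$ and $C$ be given by Corollary~\ref{cor:finite} for $F'$, $\alpha$, $\psi$, $D$ and $R$.

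Fix $\lambda\in\Lambda$ with $|\lambda|\le1$, and fix $N$. By \eqref{eq:kappa} and \eqref{eq:test}, for large $\ell$ there is $u\in K_R$ with $\phi(u)\in\lambda+T_0$ and $\kappa_\ell(\beta(u))>6N(9D+3)\ell$. Take $f$ for this $u$. The elements $x_i=\beta(f(i))$ extend to a solution of an $(N,D)$-system in $F'$, and this system is formally solvable by Lemma~\ref{lem:formal}. By \eqref{eq:drift}, its drift satisfies
\[
|N\phi(u)+\psi(\mu)|=|\phi(f(N))|\le R.
\]
Hence $\dist(\phi(u),T)\le C/N$, and so $\dist(\lambda,T-T_0)\le C/N$. The finite set $T-T_0$ depends neither on $N$ nor on $\lambda$. Letting $N\to\infty$, we see that it contains every element of $\Lambda$ of norm at most $1$. Therefore $\Lambda$ is discrete.
\end{proof}

This proves \cite[Conjecture 11.2.1]{LV}, together with the extension anticipated in \cite[Remark 11.2.6]{LV}.

\begin{cor}\label{cor:conj}
The coarse kernel of a homomorphism $\phi$ from $F$ to a Banach space is isomorphic to a coarsified set-group if and only if $\phi(F)$ is discrete.
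\end{cor}
\begin{proof}
The image spans a finite-dimensional subspace, so Theorem~\ref{thm:neg} gives one implication. If the image is discrete, then $K_1$ is a finite union of cosets of $\ker\phi$. So the coarse kernel is represented by the set-group $\ker\phi$.
\end{proof}

\subsection{Discrete Image and Brooks Quasimorphisms}

When $r\ge2$ the zero set of $\phi$ need not be a subgroup, and we must build the function $\Psi$ of Proposition~\ref{prop:crit} by hand.

\begin{thm}\label{thm:pos}
Let $\phi\colon F\to V$ be a counting quasimorphism. If $\Lambda$ is discrete and contains all the weights $\omega(v)$, then $\cker(\bm\phi)$ is isomorphic to a coarsified set-group.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:conj} we may assume $r\ge2$. Consider the de Bruijn graph with vertex set $W_{r-1}$, in which each $v\in W_r$ is a directed edge from its prefix to its suffix. We identify directed paths with reduced words of length at least $r-1$, and write $\gamma\cdot\gamma'$ for concatenation of paths. We have $\phi(\gamma\cdot\gamma')=\phi(\gamma)+\phi(\gamma')$ and $d(\gamma\cdot\gamma',\gamma\gamma')\le r$. If $\gamma$ runs from $o$ to $o'$, then the inverse word $\gamma^{-1}$ runs from $(o')^{-1}$ to $o^{-1}$. The graph is strongly connected, because any two reduced words can be joined into a reduced word by a single letter.

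We claim that any vertex $o$ is joined to any vertex $o'$ by paths of every $\phi$-value in $\Lambda$. The values of the closed paths at $o$ form a monoid $\Lambda_o$. Choose paths $p$ from $o$ to $o^{-1}$ and $p'$ from $o^{-1}$ to $o$. If $\gamma$ is closed at $o$, then so is
\[
p\cdot\gamma^{-1}\cdot p'\cdot p^{-1}\cdot(p')^{-1},
\]
and its value is $-\phi(\gamma)$. So $\Lambda_o$ is a group. A closed path at any other vertex can be spliced into a closed path at $o$, so its value is a difference of two elements of $\Lambda_o$. Every value of $\bar\phi$ is the value of a closed path, whence $\Lambda\subseteq\Lambda_o$. Since every path has its value in $\Lambda$, the claim follows by concatenating a suitable closed path with any path from $o$ to $o'$.

Let $K=K_R$ represent the coarse kernel, and fix a vertex $o$. The set $\phi(K)$ is finite, because $\Lambda$ is discrete. By the claim, we can extend each $k\in K$ of length at least $r-1$ at both ends, using paths from a finite list, to a path $\gamma_{\hat k}$ from $o$ to $o^{-1}$ with $\phi(\gamma_{\hat k})=0$. For the finitely many shorter $k$, let $\gamma_{\hat k}$ be any path with these endpoints and value $0$. Then $d(\gamma_{\hat k},k)$ is uniformly bounded. Put $\gamma_{\hat k^{-1}}=\gamma_{\hat k}^{-1}$, which also runs from $o$ to $o^{-1}$.

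Fix a path $q$ from $o^{-1}$ to $o$ with $\phi(q)=0$, and note that $q^{-1}$ has the same endpoints. Totally order the letters of $F_K$. For letters $\xi,\eta$ with $\eta\ne\xi^{-1}$, set $q(\xi,\eta)=q$ if $\xi^{-1}<\eta$, and $q(\xi,\eta)=q^{-1}$ otherwise. Then $q(\eta^{-1},\xi^{-1})=q(\xi,\eta)^{-1}$. Define $\Psi(1)=1$ and, on reduced words,
\begin{equation}\label{eq:Psi}
\Psi(\xi_1\cdots\xi_n)=\gamma_{\xi_1}\cdot q(\xi_1,\xi_2)\cdot\gamma_{\xi_2}\cdots q(\xi_{n-1},\xi_n)\cdot\gamma_{\xi_n}.
\end{equation}
We have $\phi\circ\Psi=0$, so $\Psi$ takes values in $K$. It commutes with inversion, and it is multiplicative up to bounded error on reduced concatenations. By Lemma~\ref{lem:tripod} it has finite defect, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{cor}\label{cor:brooks}
The coarse kernel of every Brooks quasimorphism $\phi_w$ is isomorphic to a coarsified set-group.
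\end{cor}
\begin{proof}
The weights are integers, so it is enough to find $g$ with $\bar\phi_w(g)=1$. Let $w$ have length $r$, first letter $y$ and last letter $z$.

Suppose that $z=y^{\pm1}$. Take a letter $s\ne y^{\pm1}$ and put $g=ws^r$. An occurrence of $w^{\pm1}$ in $g^\infty$ can neither begin nor end in a block $s^r$, and it is too short to cross one. So it is one of the blocks $w$.

Suppose that $z\ne y^{\pm1}$. If $w=y^iz^{r-i}$, take $g=w$. Otherwise take $g=wy^rz^r$. An occurrence of $w^{\pm1}$ cannot end in a block $y^r$ or begin in a block $z^r$. If it met either block, it would therefore have the form $y^iz^{r-i}$ with $0<i<r$, and neither $w$ nor $w^{-1}$ has this form. So again it is one of the blocks $w$.
\end{proof}

In \cite[Section 11.3]{LV} it is asked whether the conjecture extends to arbitrary homogeneous quasimorphisms. It does not, because a dense image is no obstruction in general.

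\begin{exmp}\label{ex:dense}
Write $F_3=\langle a,b\rangle*\langle c\rangle$, and let $(\rho_n)_{n\ge1}$ enumerate $\QQ\cap[-1,1]$. Give the syllable $a^nb^{\pm1}a^{-n}$ the value $\pm\rho_n$, and give all other syllables the value $0$. Let $\phi(g)$ be the sum of the values of the syllables in the free product normal form of $g$. This is a quasimorphism of the kind introduced by Rolli \cite[Section 4]{Ro}. Since $\bar\phi(a^nba^{-n}c)=\rho_n$, its homogenization has dense image.

Let $k\in K_R$. Multiplying by $c$ on either side if needed, we make $k$ begin and end with a power of $c$ without changing $\phi(k)$. Next we append at most $\lceil R\rceil$ factors $a^nba^{-n}c$, each within distance $2$ of the identity, to reach an element $\gamma_{\hat k}$ with $\phi(\gamma_{\hat k})=0$. Define $\Psi$ by \eqref{eq:Psi}, now with $q=a$ and the product of $F_3$. No syllables merge, so $\phi\circ\Psi=0$. As before $\Psi$ has finite defect. Hence $\cker(\bar{\bm\phi})=\cker(\bm\phi)$ is isomorphic to a coarsified set-group.
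\end{exmp}

\section{Coarse Kernels in Acylindrically Hyperbolic Groups}\label{sec:acyl}

Outside free groups, we replace Lemma~\ref{lem:formal} by a generalization of Merzlyakov's theorem. An acylindrically hyperbolic set-group $G$ has a unique maximal finite normal subgroup $E(G)$. Put
\[
G^+=\langle G,t\mid [t,x]=1\text{ for all }x\in E(G)\rangle .
\]
Andr\'e and Fruchter prove that the inclusion $G\to G^+$ is an $\exists\forall\exists$-elementary embedding. We need only the following consequence.

\begin{thm}[{\cite[Section 1]{AF}}]\label{thm:AF}
Let $G$ be acylindrically hyperbolic. Every first-order $\forall\exists$-sentence with constants in $G$ that holds in $G$ also holds in $G^+$.
\end{thm}

\begin{thm}\label{thm:acyl}
Let $G$ be a finitely normally generated acylindrically hyperbolic set-group, and let $\phi$ be a homomorphism from $G$ to a Banach space $V$. Then $\cker(\bm\phi)$ is isomorphic to a coarsified set-group if and only if $\phi(G)$ is discrete.
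\end{thm}
\begin{proof}
The group $\phi(G)$ is finitely generated and torsion-free. So $\phi=\psi\circ\alpha$ with $\alpha\colon G\to A=\ZZ^m$ surjective and $\psi$ injective. By Lemma~\ref{lem:kernel}, $K_1$ represents the coarse kernel. If $\phi(G)$ is discrete, then so does $\ker\phi$, as in Corollary~\ref{cor:conj}.

Conversely, let $D$ be given by Corollary~\ref{cor:powers}, and let $T$ and $C$ be given by Corollary~\ref{cor:finite} with $R=1$. Fix $c\in G$ such that $\lambda=\phi(c)$ has norm at most $1$, and fix $N$. Consider the statement
\begin{quote}
for all $g$ and $h$, one of the $(N,D)$-systems whose drift satisfies $|N\lambda+\psi(\mu)|\le1$ has a solution with $x_1=c[g,h]$.
\end{quote}
The drift condition selects a fixed finite family of systems, so this is a $\forall\exists$-sentence with constants in $G$. It holds in $G$. Indeed, $c[g,h]\in K_1$, so it equals $f(1)$ for some $f\colon\ZZ\to K_1$ of defect at most $D$. The elements $x_i=f(i)$ extend to a solution of some $(N,D)$-system, and $N\lambda+\psi(\mu)=\phi(f(N))$ by \eqref{eq:drift}.

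The set-group $G^+$ is again acylindrically hyperbolic, since it acts non-elementarily on its Bass--Serre tree with finite edge stabilizers of bounded order. By two applications of Theorem~\ref{thm:AF}, the sentence holds in $(G^+)^+$. Let $t_1,t_2$ be the two stable letters, and take $g=t_1$ and $h=t_2$.

Let $Q$ be the free group on $t_1,t_2$. The wreath product $A\wr Q$ is torsion-free, so every homomorphism to it kills finite subgroups. Hence $G\to A\wr Q$ extends first to $G^+$ and then to $(G^+)^+$ by $t_i\mapsto(0,t_i)$. The image of $c[t_1,t_2]$ projects to $[t_1,t_2]$, which has infinite order. So some system with $|N\lambda+\psi(\mu)|\le1$ is formally solvable, and $\dist(\lambda,T)\le C/N$. Letting $N\to\infty$ gives $\lambda\in T$. Thus $\phi(G)$ meets the unit ball in a finite set, and it is discrete.
\end{proof}

\begin{rmk}
The theorem covers all non-elementary hyperbolic groups. Some hypothesis on $G$ is needed: the coarse kernel of an injective homomorphism $\ZZ^2\to\RR$ is isomorphic to $\RR$.
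\end{rmk}

\section{A Coarsely Abelian Example}\label{sec:abelian}

In this section the integrality constraint comes from the $\ell^1$-norm itself, and no markers are needed. Let $\Omega$ consist of a point $*$ together with all finite sets of positive integers. Give $\ZZ[\Omega]\subset\ell^1(\Omega)$ the $\ell^1$-metric. Define a bounded operator $\psi\colon\ell^1(\Omega)\to c_0$ by
\[
\psi(\delta_*)=(1,\tfrac12,\tfrac13,\dots),\qquad\psi(\delta_X)=\mathbf 1_X\quad\text{for finite }X,
\]
and put $K=\{b\in\ZZ[\Omega]\mid\|\psi(b)\|_\infty\le1\}$.

\begin{thm}\label{thm:abelian}
The set $K$ represents a coarse subgroup of $\ZZ[\Omega]$ that is not isomorphic to any coarsified set-group, abelian or not.
\end{thm}
\begin{proof}
Let $b\in\ZZ[\Omega]$. Rounding each coordinate of $\psi(b)\in c_0$ towards zero gives a finitely supported integer vector. By its level sets, this vector is a sum of at most $2\|\psi(b)\|_\infty$ vectors $\pm\mathbf 1_X$. Subtracting the corresponding $\pm\delta_X$ from $b$ gives an element of $K$ that is within $2\|\psi(b)\|_\infty$ of $b$ and has the same $*$-coordinate. Hence $K$ represents the coarse kernel of $\psi|_{\ZZ[\Omega]}$, and the $*$-coordinate is unbounded on $K$.

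Let $f\colon\ZZ\to K$ have defect at most $D$. We show that $|f(1)_*|\le D$, so that the conclusion of Corollary~\ref{cor:powers} fails for $K$. The limit $\xi=\lim_k2^{-k}f(2^k)$ exists in $\ell^1(\Omega)$, and
\begin{equation}\label{eq:hyers}
\|f(n)-n\xi\|_1\le D\qquad\text{for all }n\ge1 .
\end{equation}
This is the standard homogenization estimate: $\|2^{-k}f(2^kn)-f(n)\|_1\le D$ by telescoping, and $\|f(2^kn)-nf(2^k)\|_1\le(n-1)D$. Since $\psi\circ f$ is bounded, $\psi(\xi)=0$.

Let $Y\subseteq\Omega$ be a finite set of coordinates at which $\xi$ is not an integer. As $f(n)$ is an integer vector, \eqref{eq:hyers} gives
\[
D\ \ge\ \sum_{y\in Y}\dist(n\xi_y,\ZZ)\ \ge\ \frac1{2\pi}\sum_{y\in Y}\bigl(1-\cos(2\pi n\xi_y)\bigr).
\]
Each cosine has mean zero as $n$ ranges over the positive integers, so $|Y|\le2\pi D$. Thus only finitely many coordinates of $\xi$ are not integers. Since $\xi\in\ell^1(\Omega)$, it has finite support. For large $j$ we then have $0=\psi(\xi)_j=\xi_*/j$. So $\xi_*=0$, and \eqref{eq:hyers} gives $|f(1)_*|\le D$.
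\end{proof}

\section{Some Questions}

Theorems~\ref{thm:neg} and~\ref{thm:pos} leave out the counting quasimorphisms for which $\Lambda$ is discrete but does not contain the weights. Here is a natural one. Read a reduced word in $a,b$ as a path in the square lattice, and count left turns minus right turns. This gives
\[
\phi=\phi_{ab}+\phi_{ba^{-1}}+\phi_{a^{-1}b^{-1}}+\phi_{b^{-1}a},
\]
whose non-zero weights are $\pm1$, while $\Lambda=4\ZZ$. Every path from a vertex $o^{-1}$ to $o$ has value $2$ modulo $4$, so the path $q$ in the proof of Theorem~\ref{thm:pos} does not exist.

\begin{qu}\label{qu:turn}
Is the coarse kernel of this quasimorphism isomorphic to a coarsified set-group?
\end{qu}

The proof of Theorem~\ref{thm:embed} shows that the embedding is a coarse embedding, but it gives no linear bound on the distortion.

\begin{qu}
If $\bm G$ is coarsely geodesic, can the embedding into a set-group with a bi-invariant word metric be chosen to be quasi-isometric?
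\end{qu}

\begin{thebibliography}{99}

\bibitem{AF} S.~Andr\'e and J.~Fruchter, \emph{Formal solutions and the first-order theory of acylindrically hyperbolic groups}, J. Lond. Math. Soc. (2) 105 (2022); arXiv:2005.00216.

\bibitem{Br} R.~Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97 (1981), 53--63.

\bibitem{HS} T.~Hartnick and P.~Schweitzer, \emph{On quasioutomorphism groups of free groups and their transitivity properties}, J. Algebra 450 (2016), 242--281.

\bibitem{K1} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \emph{Coarse group theoretic study on stable mixed commutator length}, arXiv:2306.08618.

\bibitem{K2} M.~Kawasaki, M.~Kimura, S.~Maruyama, T.~Matsushita and M.~Mimura, \emph{Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients}, arXiv:2611.16600.

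\bibitem{LV} A.~Leitner and F.~Vigolo, \emph{An Invitation to Coarse Groups}, arXiv:2203.08591.

\bibitem{Me} Yu.~I.~Merzlyakov, \emph{Positive formulae on free groups}, Algebra i Logika 5 (1966), no.~4, 25--42.

\bibitem{MSV} A.~Minasyan, A.~Sisto and F.~Vigolo, \emph{On automorphisms, quasimorphisms, and coarse automorphisms of acylindrically hyperbolic groups}, arXiv:2509.04238.

\bibitem{PP} I.~Protasov and K.~Protasova, \emph{Free coarse groups}, arXiv:1803.10504.

\bibitem{Ro} P.~Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\bibitem{SV} L.~Sch\"afer and F.~Vigolo, \emph{On a coarse invertibility spectrum for coarse groups}, arXiv:2404.08536.

\end{thebibliography}

\end{document}
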